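\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\nt}{\mathrm{nt}}
\newcommand{\Cl}{\mathsf{C}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Determining metrics without a convex function]{Determining metrics from the Schr\"odinger scattering map without a convex function}
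\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the essential norm of the difference of the scattering maps of two time-dependent Schr\"odinger operators with arbitrary non-trapping metrics. In dimension at least three we deduce the following when one metric lies in an open dense set of non-trapping metrics and the other is arbitrary. If the essential norm is less than $2$, the metrics are related by a diffeomorphism, and the constant $2$ is optimal. The difference is compact exactly when the diffeomorphism is generated by a gradient vector field. This extends and corrects a theorem of Jia, which assumed a convex function. Uniqueness fails if both metrics may trap.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The scattering map and the main results}

Let $n\ge2$, fix $R,T>0$ and put $B=B_R(0)\subset\R^n$. Let $\SM$ be the set of smooth Riemannian metrics on $\R^n$ that equal the Euclidean metric $g_0$ outside $B$. Let $\SM_{\nt}$ be the open subset of non-trapping metrics, those for which every geodesic leaves $\bar B$. We write $\SG$ and $\SG_{\nt}$ for the sets of smooth families $g(t)$ in $\SM$ and $\SM_{\nt}$ with $g(t)=g_0$ for $|t|\ge T$. All these sets carry the $C^\infty$ topology. A \emph{potential} is a smooth complex function supported in $[-T,T]\times\bar B$. We consider
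\[
P=D_t+\Delta_{g(t)}+V(t,z),\qquad D_t=-i\partial_t,
\]
where $g\in\SG$, $V$ is a potential and $\Delta_{g(t)}\ge0$. Solutions of $Pu=0$ behave like
\[
(4\pi it)^{-n/2}e^{i|z|^2/4t}f_\pm(z/2t),\qquad t\to\pm\infty,
\]
and the \emph{scattering map} is the bounded operator $S:f_-\mapsto f_+$ on $L^2(\R^n)$. We write $S_i$ for the scattering map of $(g_i,V_i)$, and $\|\cdot\|_{\ess}$ for the distance to the compact operators.

\begin{definition}
An \emph{isotopy} is a smooth family $\psi=(\psi_t)$ of diffeomorphisms of $\R^n$ with $\psi_t(z)=z$ if $z\notin B$ or $|t|\ge T$. Its velocity is $X_t=(\partial_t\psi_t)\circ\psi_t^{-1}$. We write $g_1=\psi^*g_2$ if $g_1(t)=\psi_t^*g_2(t)$ for all $t$. We call $\psi$ a \emph{gradient isotopy} for $g_2$ if $X_t=\nabla^{g_2(t)}\phi(t,\cdot)$ with $\phi$ smooth, real and supported in $[-T,T]\times\bar B$.
\end{definition}

We say that $g$ \emph{admits a convex function} if for every $t$ some smooth function on $\bar B$ has positive definite $g(t)$-Hessian. The main theorem of Jia \cite[Theorem~1.3]{J1} concerns $g_1,g_2\in\SG_{\nt}$, one of which admits a convex function, in dimension $n\ge3$. It states that $S_1-S_2$ is compact if and only if $g_1=\psi^*g_2$ for an isotopy $\psi$. We prove the following.

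\begin{thm}\label{thm:main}
Let $n\ge3$. There is an open dense set $\mathcal O\subset\SG_{\nt}$, containing every $g$ that admits a convex function, such that the following holds for all $g_1\in\mathcal O$, all $g_2\in\SG$ and all potentials $V_1,V_2$.
\begin{enumerate}
\item[(i)] If $\|S_1-S_2\|_{\ess}<2$, then $g_1=\psi^*g_2$ for a unique isotopy $\psi$.
\item[(ii)] The following are equivalent:
\begin{enumerate}
\item[(a)] $S_1-S_2$ is compact;
\item[(b)] $g_1=\psi^*g_2$, where $\psi$ is a gradient isotopy for $g_2$;
\item[(c)] $S_1$ is the scattering map of $(g_2,\tilde V)$ for some potential $\tilde V$.
\end{enumerate}
\end{enumerate}
The complement of $\mathcal O$ has infinite codimension: every smooth family in $\SG_{\nt}$, parametrized by a compact cube of any dimension, has arbitrarily small perturbations lying entirely in $\mathcal O$.
\end{thm}

Metrics admitting a convex function are not dense in $\SG_{\nt}$ (Example~\ref{ex:nonconvex}), so $\mathcal O$ is strictly larger than the class in \cite{J1}. Part (ii) also corrects the `if' direction stated there: a general isotopy does \emph{not} give a compact difference, even for flat metrics (Example~\ref{ex:forward}).

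The analytic part of the proof is an exact formula, valid for all non-trapping metrics. The \emph{lens data} of a metric in $\SM_{\nt}$ assign to each geodesic entering $B$ its exit point, its exit direction and its length in $B$. For $g\in\SG_{\nt}$ and $(z,\omega)\in\R^n\times\Sp^{n-1}$, let $\gamma$ be the $g(t)$-geodesic with $\gamma(r)=z+r\omega$ for $r\ll0$, and set
\begin{equation}\label{eq:Theta}
\Theta_g(t,z,\omega)=-\frac14\int_\R r\,(\partial_tg)(\gamma'(r),\gamma'(r))\,dr .
\end{equation}

\begin{thm}\label{thm:norm}
Let $n\ge2$, $g_1\in\SG_{\nt}$, $g_2\in\SG$, and let $V_1,V_2$ be potentials. If $g_2\in\SG_{\nt}$ and $g_1(t),g_2(t)$ have the same lens data for every $t$, then
\begin{equation}\label{eq:norm}
\|S_1-S_2\|_{\ess}=\sup_{t,z,\omega}\big|e^{i\Theta_{g_1}}-e^{i\Theta_{g_2}}\big|.
\end{equation}
Otherwise $\|S_1-S_2\|_{\ess}\ge2$, with equality if $g_2\in\SG_{\nt}$.
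\end{thm}

Thus the essential norm is at most $2$ for every non-trapping pair, isometric or not, and the constant in Theorem~\ref{thm:main}(i) is optimal. Some hypothesis on $g_1$ is also necessary.

\begin{thm}\label{thm:trap}
For every $n\ge2$ there are trapping $g_1,g_2\in\SG$ and potentials $V_1,V_2$ such that $S_1-S_2$ is compact, but $g_1\neq\psi^*g_2$ for every isotopy $\psi$.
\end{thm}

We do not decide whether one can take $\mathcal O=\SG_{\nt}$. Theorem~\ref{thm:norm} reduces this to a geometric question about lens data and $\Theta_g$.

\subsection{Strategy of the proof}

A wave packet of frequency $1/h$ crosses $B$ in time $O(h)$. Its exit point in phase space gives the lens data of the metric frozen at that moment. The change of the metric during the crossing gives the phase $\Theta_g$. If the lens data of $g_1$ and $g_2$ differ, a long alternating sum of packets yields the lower bound $2$. If they agree, a Fourier integral operator makes the metrics equal at the cost of a first order term. A positive commutator estimate with a sharp constant controls this term and gives \eqref{eq:norm}.

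Both families start from $g_0$, so \emph{local} lens rigidity at each $g_1(t)$ gives global uniqueness by continuation in $t$. This rigidity is needed at every time, and its density among single metrics would not suffice. We therefore show that it can fail only in infinite codimension.

\subsection{Literature review}

The scattering map is studied in \cite{GGH}, and Hassell and Jia \cite{HJ} show that it is a Fourier integral operator. With that calculus Jia recovers the lens data from compactness \cite{J1}, and the potential for a known metric admitting a convex function \cite{J2}. We use coherent states \cite{CR} instead, in the spirit of the high velocity method \cite{EW} and of adiabatic scattering \cite{AEGS}. That a first order term contributes its line integral to the leading phase is familiar from magnetic scattering \cite{Ar}. Our commutator argument refines the usual proof of local smoothing \cite{Doi}. Stationary high frequency problems are reduced to lens data in \cite{CKSU,Ni}.

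Lens rigidity under a convex foliation is due to Stefanov, Uhlmann and Vasy \cite{SUV}. Even simple metrics may have no such foliation \cite{Am,La}. Stefanov and Uhlmann \cite{SU} prove generic local lens rigidity when enough geodesics are free of conjugate points, and Bao and Zhang \cite{BZ} allow certain fold conjugate points. Our elliptic estimate and our linearization follow the scheme of \cite{SU}. Removing a kernel by a microlocal analysis of perturbations of the metric is an idea of Ceki\'c and Lefeuvre \cite{CL}, who work without conjugate points. Theorem~\ref{thm:trap} uses Zoll metrics and Weinstein's averaging method \cite{We}.

For lens rigidity and tensor tomography on surfaces, see the preprints \cite{S1,S2}. We do not use them, but Proposition~\ref{prop:determine} below applies when $n=2$ as well.

\section{Preliminaries on lens data}

\subsection{The classical scattering map}

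We identify a metric with its Hamiltonian $p=g^{jk}\zeta_j\zeta_k$ on the connected manifold $Z=\R^n_z\times(\R^n_\zeta\setminus0)$. We write
\[
H_af=\{a,f\}=\partial_\zeta a\cdot\partial_zf-\partial_za\cdot\partial_\zeta f .
\]
Let $\Phi_p^s$ be the flow of $H_p$, and $\Phi_0^s$ the free flow. For $p\in\SM_{\nt}$ the maps
\[
\Omega_p=\Phi_p^s\Phi_0^{-s},\qquad \Cl_p=\Phi_0^{-s}\Phi_p^{2s}\Phi_0^{-s}
\]
are locally independent of $s$ for large $s$. They define homogeneous symplectomorphisms of $Z$, and $p\circ\Omega_p=|\zeta|^2$. The map $\Cl_p$ records the outgoing line and the time delay, so it is equivalent to the lens data. It is the identity on lines missing $B$.

Rescaling the parameter in \eqref{eq:Theta} gives, with $q=(z,\zeta)$, $\omega=\zeta/|\zeta|$ and $\dot p=\partial_tp$,
\begin{equation}\label{eq:Theta2}
\Theta_g(t,q)=\int_\R s\,\dot p(\Phi_p^s\Omega_pq)\,ds .
\end{equation}

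Let $c\in C^\infty(Z)$ be homogeneous of degree $j$ and vanish for $|z|\ge R_1$, where $R_1\ge R$. Its \emph{X-ray transform} is $I_pc=\int_\R c\circ\Phi_p^s\,ds$. If $I_pc=0$, then
\begin{equation}\label{eq:primitive}
w=\int_{-\infty}^0c\circ\Phi_p^s\,ds=-\int_0^\infty c\circ\Phi_p^s\,ds
\end{equation}
is smooth, is homogeneous of degree $j-1$, vanishes for $|z|\ge R_1$, and solves $H_pw=c$.

\begin{lmm}\label{lem:kappa}
Suppose $g_1,g_2\in\SG_{\nt}$ have the same lens data for all $t$. Then $\kappa_t=\Omega_{p_2(t)}\Omega_{p_1(t)}^{-1}$ satisfies $p_2\circ\kappa_t=p_1$, and it is the identity if $z\notin B$ or $|t|\ge T$. Moreover $\partial_t\kappa_t=H_{a(t)}\circ\kappa_t$, where $a$ is real, homogeneous of degree $1$ and supported over $[-T,T]\times\bar B$, and
\begin{equation}\label{eq:theta-a}
\Theta_{g_1}-\Theta_{g_2}=(I_{p_2}a)\circ\Omega_{p_2}.
\end{equation}
\end{lmm}

\begin{proof}
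If $z\notin B$, the backward or the forward trajectory of $(z,\zeta)$ avoids $B$. In the first case both $\Omega_{p_i}$ fix the point. In the second both $\Omega_{p_i}\Cl_{p_i}^{-1}$ fix it. Since $\Cl_{p_1}=\Cl_{p_2}$, the map $\kappa_t$ fixes it in either case.

The maps $\kappa_t$ preserve $\zeta\cdot dz$. Their generator is therefore $H_a$, where $a$ is its contraction with this form. Differentiating $p_2\circ\kappa_t=p_1$ gives $\dot p_1\circ\kappa_t^{-1}-\dot p_2=-H_{p_2}a$. Insert this in \eqref{eq:Theta2} and integrate by parts.
\end{proof}

\subsection{Rigid metrics}

\begin{definition}
A metric $p\in\SM_{\nt}$ is \emph{rigid} if it has the following two properties.
\begin{enumerate}
\item[(R1)] In some neighborhood of $p$, any two metrics with the same lens data are isometric by a diffeomorphism equal to the identity outside $B$.
\item[(R2)] Every smooth one-form supported in $\bar B$ that integrates to zero along all geodesics is $d\phi$, with $\phi$ smooth and supported in $\bar B$.
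\end{enumerate}
\end{definition}

We use two known results on a compact connected manifold of dimension at least $3$ with strictly convex boundary and a strictly convex function. First, any other metric with strictly convex boundary, the same boundary metric and the same lens data is isometric to the given one by a map fixing the boundary \cite[Theorems~1.3 and~8.1]{SUV}. Second, a one-form with vanishing X-ray transform is the differential of a function vanishing on the boundary \cite{PSUZ}.

In our setting the isometry is the identity in boundary normal coordinates, so it extends smoothly by the identity. Hence \emph{for $n\ge3$ the metrics with a strictly convex function on $\bar B$ form an open set of rigid metrics}.

\section{The scattering map modulo compact operators}\label{sec:analysis}

Let $\Op$ denote Weyl quantization. Conjugation by $(\det g)^{1/4}$ leaves $S$ unchanged and puts $P$ in the form
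\begin{equation}\label{eq:normal}
P=D_t+\Op(p(t))+V,
\end{equation}
with a different potential. We use this form in this section.

We also add to \eqref{eq:normal} smooth families of symmetric first order, or arbitrary zeroth order, pseudodifferential operators with compactly supported kernels. By energy estimates, the propagators $U(t,t')$ of all these operators are bounded on every $H^k$, with or without trapping.

Put $\Delta_0=\Delta_{g_0}$. If $u(t)=e^{-it\Delta_0}u_\pm$ for $\pm t\ge T$, then $f_\pm=\hat u_\pm$. We therefore identify
\[
S=e^{iT\Delta_0}U(T,-T)e^{iT\Delta_0}.
\]
Recall that $\|A\|_{\ess}$ is the supremum of $\limsup\|Af_j\|$ over weakly null sequences of unit vectors.

\subsection{Coherent states}

For $q=(z_0,\zeta_0)\in Z$ and a Schwartz function $\alpha$, put
\[
\varphi^h_{q,\alpha}(z)=h^{-n/4}e^{i\zeta_0\cdot(z-z_0)/h}\,\alpha\big((z-z_0)/\sqrt h\big).
\]
These functions have norm $\|\alpha\|$ and tend weakly to $0$ as $h\to0$. Those with different centers $q$ are asymptotically orthogonal.

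\begin{prop}\label{prop:coherent}
Let $g\in\SG$ and $|t_0|<T$, and suppose that $p=p(t_0)$ is non-trapping. Then
\[
e^{-it_0\Delta_0}Se^{it_0\Delta_0}\varphi^h_{q,\alpha}
=e^{-i\Theta_g(t_0,q)}\varphi^h_{\Cl_pq,\,M_p(q)\alpha}+O_{L^2}(h^{1/2}).
\]
Here $M_p(q)$ is one of the two metaplectic operators over $d\Cl_p(q)$. It depends continuously on $(p,q)$, and it is the identity for the Euclidean metric.
\end{prop}

\begin{proof}
Put $t=t_0+hs$ and $E=|\zeta_0|^2$. The free solution equal to $\varphi^h_{q,\alpha}$ at $s=0$ is
\[
v=e^{isE/h}\varphi^h_{\Phi_0^sq,\,e^{-is\Delta_0}\alpha}.
\]
Choose $s_0$ so that $|z-z_0-2s\zeta_0|\ge c|s|$ for $z\in\bar B$ and $|s|\ge s_0$, and so that the same holds for $\Cl_pq$. Since $\|\la y\ra^N\partial_y^\beta e^{-is\Delta_0}\alpha\|\lesssim\la s\ra^N$, we have $\|v\|_{H^2(B)}=O(h^\infty)$ uniformly for $|s|\ge s_0$. Thus $Pv=O_{L^2}(h^\infty)$ there. By Duhamel's formula, the true solution is $v+O(h^\infty)$ at $s=-s_0$.

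For $|s|\le s_0$ we have, in semiclassical Weyl quantization,
\[
h^2P=hD_s+\Op_h(p+hs\dot p)+h^2L_h(s),
\]
where $L_h$ is a second order operator in $hD_z$ with bounded coefficients. Let $q(s)=\Phi_p^s\Omega_pq$. Let $\alpha(s)$ solve the Schr\"odinger equation whose Hamiltonian is the quadratic Taylor term of $p$ at $q(s)$, with $\alpha(-s_0)=e^{is_0\Delta_0}\alpha$. Its propagator is the metaplectic lift of the linearized flow.

The action density is $\zeta\cdot\partial_\zeta p-p=E$. Taylor expansion at $q(s)$, as in \cite{CR}, therefore shows that $h^2P$ maps
\[
e^{isE/h}\exp\Big(-i\int_{-s_0}^s s'\,\dot p(q(s'))\,ds'\Big)\varphi^h_{q(s),\alpha(s)}
\]
to $O_{L^2}(h^{3/2})$. So this function is within $O(h^{1/2})$ of the true solution.

For $s\ge s_0$ the resulting packet again evolves freely up to $O(h^\infty)$. The formula follows with $M_p(q)\alpha=e^{is_0\Delta_0}\alpha(s_0)$, which is independent of $s_0$.
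\end{proof}

\begin{lmm}\label{lem:gap}
If $g_1(t_0)$ and $g_2(t_0)$ are non-trapping and have different lens data, then $\|S_1-S_2\|_{\ess}\ge2$.
\end{lmm}

\begin{proof}
The diffeomorphism $\rho=\Cl_{p_2}^{-1}\Cl_{p_1}$ of $Z$ is not the identity, but it fixes a nonempty open set pointwise. For every $N$ there is a point $q$ such that $q,\rho q,\dots,\rho^Nq$ are distinct. Indeed, otherwise $\rho^{N!}=\Id$, so $\rho$ is an isometry of an averaged Riemannian metric on $Z$. An isometry of a connected manifold fixing an open set pointwise is the identity.

Put $\tilde S_i=e^{-it_0\Delta_0}S_ie^{it_0\Delta_0}$. By Proposition~\ref{prop:coherent} we can successively choose unit coherent states $\varphi_k$ centered at $\rho^kq$ with $\tilde S_2\varphi_{k+1}=-\tilde S_1\varphi_k+o(1)$. Then $f=N^{-1/2}(\varphi_0+\dots+\varphi_{N-1})$ is weakly null, its norm tends to $1$, and
\[
(\tilde S_2-\tilde S_1)f=N^{-1/2}\tilde S_2(\varphi_0+2\varphi_1+\dots+2\varphi_{N-1}+\varphi_N)+o(1).
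\]
The squared norm of this tends to $4-2/N$ as $h\to0$. Let $N\to\infty$.
\end{proof}

\subsection{Conjugation by a Fourier integral operator}

Homogeneous symbols are always cut off near $\zeta=0$ by a radial function before quantization. If $a$ has compact support in $z$, put $\Op_c(a)=\chi\Op(a)\chi$, where $\chi\in C_c^\infty(\R^n)$ is real, radial and equal to $1$ near that support. The kernel of $\Op_c(a)-\Op(a)$ is a Schwartz function.

\begin{lmm}\label{lem:egorov}
Let $g_1,g_2\in\SG$, possibly trapping. Let $\kappa_t$ be a smooth family of homogeneous symplectomorphisms with $p_2\circ\kappa_t=p_1$, equal to the identity if $z\notin B$ or $|t|\ge T$. Let $a$ be its generator and $A=\Op_c(a)$, and define unitary operators $W(t)$ by $i\partial_tW=AW$, $W(-T)=\Id$. Then
\[
WP_1W^*=D_t+\Op(p_2)+A+Q,
\]
where $Q(t)$ is a smooth family of classical zeroth order operators with kernels supported in a fixed compact set. Moreover $W(T)-\Id$ is compact.
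\end{lmm}

\begin{proof}
The operator $W(t)$ is a classical Fourier integral operator of order $0$ associated with $\kappa_t$ \cite[Chapter~VIII]{Ta}, and $W-\Id$ has compactly supported kernel. For a symbol $b$ of order $m$ put $b_t=b\circ\kappa_t^{-1}$. Modulo smoothing operators,
\[
\partial_t\big(W^*\Op(b_t)W\big)=W^*\big(i[A,\Op(b_t)]-\Op(\{a,b_t\})\big)W .
\]
In the Weyl calculus this has order $m-2$. Hence $W\Op(b)W^*-\Op(b_t)$ has order $m-2$. Taking $b=p_1(t)$ and using $WD_tW^*=D_t+A$ proves the first claim.

Since $\kappa_T=\Id$, the operator $W(T)$ is pseudodifferential. Taking $b=z_j$ and $b=\zeta_j$ shows that all first derivatives of its principal symbol vanish. That symbol is $1$ for large $z$, hence on all of $Z$. Thus $W(T)-\Id$ has order $-1$ and compactly supported kernel.
\end{proof}

\subsection{A sharp commutator estimate}

\begin{lmm}\label{lem:flux}
Let $g\in\SG_{\nt}$. Let $U$ be the unitary propagator of $D_t+\Op(p)+A'$, with $A'$ a symmetric first order term as above, and put $u(t)=U(t,-T)f$.
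\begin{enumerate}
\item[(a)] The map $f\mapsto\la z\ra^{-1}u$ is compact from $L^2(\R^n)$ to $L^2([-T,T]\times\R^n)$. Adding a zeroth order term with compactly supported kernel changes $U(T,-T)$ by a compact operator.
\item[(b)] Let $c(t,z,\zeta)$ be smooth, real, homogeneous of degree $1$, compactly supported in $z$, and zero at $t=\pm T$. Then
\[
\int_{-T}^TU(t,-T)^*\,\Op_c(c)\,U(t,-T)\,dt
\]
extends from $H^\infty$ to a bounded operator on $L^2$ with essential norm at most $m=\sup|I_pc|$.
\end{enumerate}
\end{lmm}

\begin{proof}
At first we do not assume that $c$ vanishes at $t=\pm T$. Choose $R_1\ge R$ with $c=0$ for $|z|\ge R_1$. Let $\chi_1$ be nondecreasing, equal to $0$ on $[0,R_1]$ and to $1$ on $[2R_1,\infty)$. Let $\chi_2$ be odd, nondecreasing and equal to $1$ on $[1/2,1]$. Put
\[
b_0=\chi_1(|z|)\chi_2(\mu),\qquad \mu=\frac{z\cdot\zeta}{|z||\zeta|}.
\]
Then $|b_0|\le1$ and
\[
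H_pb_0=2|\zeta|\big(\chi_1'\,\mu\chi_2+|z|^{-1}\chi_1\chi_2'\,(1-\mu^2)\big)\ge0 .
\]
On a trajectory meeting $\{|z|\le R_1\}$, the function $H_pb_0$ vanishes for $|z|\ge2R_1$ and has integral $2$. So \eqref{eq:primitive} gives $w$ of degree $0$, supported in $|z|\le2R_1$, with $H_pw=c-\frac12(I_pc)H_pb_0$. For $b_\pm=\frac m2b_0\pm w$ we obtain
\[
H_pb_\pm\mp c=\tfrac12(m\mp I_pc)H_pb_0\ge0 .
\]

Let $S^{k,l}$ be the class of symbols with $|\partial_z^\alpha\partial_\zeta^\beta b|\lesssim\la\zeta\ra^{k-|\beta|}\la z\ra^{l-|\alpha|}$. Then $b_\pm\in S^{0,0}$, and the nonnegative symbol above is in $S^{1,-1}$. The error in the sharp G\aa rding inequality \cite[Theorem~18.6.7]{Ho} has order $(0,-2)$. So do $\partial_t\Op(b_\pm)$, $[A',\Op(b_\pm)]$ and the remainder in the commutator with $\Op(p)$. Differentiating $\la\Op(b_\pm)u,u\ra$ gives
\begin{equation}\label{eq:comm}
\pm\int_{-T}^T\la\Op_c(c)u,u\ra\,dt\le\la\Op(b_\pm)u,u\ra\Big|_{-T}^T+C\int_{-T}^T\|\la z\ra^{-1}u\|^2dt .
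\end{equation}

Taking $c=\chi(z)^2|\zeta|$ bounds $u$ in $L^2_tH^{1/2}_{\rm loc}$. Also $\partial_tu$ is bounded in $L^2_tH^{-2}$. The Aubin--Lions lemma and the decay of $\la z\ra^{-1}$ give the first claim of (a). Duhamel's formula gives the second.

In (b) we have $b_\pm=\frac m2b_0$ at both endpoints. By the G\aa rding inequality, $\pm\Op(b_0)\le\Id+K_0$ with $K_0$ compact. With (a), the right side of \eqref{eq:comm} is at most $m\|f\|^2+\la K_1f,f\ra$ with $K_1$ compact. The operator in (b) is symmetric, so this proves (b).
\end{proof}

\subsection{The essential norm}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Suppose $\|S_1-S_2\|_{\ess}<2$. The set $J$ of times at which $g_2(t)$ is non-trapping is open and nonempty. By Lemma~\ref{lem:gap}, the lens data agree for $t\in J$. So for $t\in J$ the lengths of $g_2(t)$-geodesics in $B$ are bounded by a constant $L$ depending only on $g_1$. Every unit speed geodesic starting in $\bar B$ then satisfies $|z|^2\ge R^2+1$ at time $L+1$. This condition is closed in $t$, so $J=\R$. This proves the lower bound $2$ in the second case of the theorem. If $g_2\in\SG_{\nt}$, both $S_i$ are unitary modulo compact operators by Lemma~\ref{lem:flux}(a), and equality follows.

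Now suppose that the lens data agree. Put $\theta=\Theta_{g_1}-\Theta_{g_2}$ and $m=\sup|\theta|$. The range of $\theta$ is an interval containing $0$, so the right side of \eqref{eq:norm} equals $2\sin(\frac12\min(m,\pi))$.

The operator $M_{p_2(t)}(q)^{-1}M_{p_1(t)}(q)$ is $\pm\Id$. By continuity from $t=-T$ it is $\Id$. Proposition~\ref{prop:coherent} therefore gives `$\ge$' in \eqref{eq:norm}.

For the upper bound, take $a$ from Lemma~\ref{lem:kappa} and $A=\Op_c(a)$. For $0\le\sigma\le1$ let $U^\sigma$ be the propagator of $D_t+\Op(p_2)+\sigma A$, and put $U_\sigma=U^\sigma(T,-T)$. By Lemmas~\ref{lem:egorov} and~\ref{lem:flux}(a), we have $\|S_1-S_2\|_{\ess}=\|U_1-U_0\|_{\ess}$. Duhamel's formula gives, on $H^\infty$,
\[
\partial_\sigma U_\sigma=-iU_\sigma F_\sigma,\qquad F_\sigma=\int_{-T}^TU^\sigma(t,-T)^*A\,U^\sigma(t,-T)\,dt .
\]
The constants in \eqref{eq:comm} are uniform in $\sigma$, so the $F_\sigma$ are uniformly bounded and the identity holds strongly on $L^2$. By \eqref{eq:theta-a} and Lemma~\ref{lem:flux}(b), $\|F_\sigma\|_{\ess}\le m$.

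Let $f_j$ be a weakly null sequence of unit vectors. The curve $\sigma\mapsto U_\sigma f_j$ lies on the unit sphere and has length $\int_0^1\|F_\sigma f_j\|\,d\sigma$. By Fatou's lemma the upper limit of these lengths is at most $m$. Hence $\limsup\|(U_1-U_0)f_j\|\le2\sin(\frac12\min(m,\pi))$.
\end{proof}

\section{Rigidity along generic families}

In this section $n\ge3$. We prove the following.

\begin{prop}\label{prop:generic}
There is an open set $\mathcal R\subset\SM_{\nt}$ of rigid metrics, containing $g_0$, with the following property. Let $p_\tau$ be a smooth family in $\SM_{\nt}$ parametrized by a compact cube in $\R^d$. Suppose $p_\tau\in\mathcal R$ for $\tau$ in a closed set $F$. Then the family has arbitrarily small perturbations that lie in $\mathcal R$ and are unchanged near $F$.
\end{prop}

We identify $\zeta$ with the velocity $v=\partial_\zeta p$. We write $\gamma_{z,v}$ for the geodesic with initial data $(z,v)$, and $\eta^\sharp$ for the vector dual to a covector $\eta$ under the metric. The sphere $\Sp^{n-1}$ and the dot product are Euclidean.

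\subsection{Conjugate points}

Call $(z,v,\eta)\in\bar B\times\Sp^{n-1}\times\Sp^{n-1}$ \emph{bad} if the Jacobi field along $\gamma_{z,v}$ with $J(0)=0$, $J'(0)=\eta^\sharp$ vanishes at some $s\ne0$ with $\gamma_{z,v}(s)\in\bar B$. Otherwise call it \emph{good}. Such $|s|$ are bounded above and away from zero, locally uniformly in $p\in\SM_{\nt}$. So goodness persists under small changes of the triple, the metric and the radius of the ball.

For an orthonormal triple $(v,e,\eta)$ put $v_\vartheta=v\cos\vartheta+e\sin\vartheta$. Let $J_\vartheta$ be the above Jacobi field for $(z,v_\vartheta,\eta)$. Call $(z,v,e,\eta,s)$ \emph{$N$-degenerate} if $z,\gamma_{z,v}(s)\in\bar B$, $s\ne0$, and
\[
J_\vartheta(s(\vartheta))=O(\vartheta^{N+1})
\]
for some smooth function with $s(0)=s$.

Zeros of Jacobi fields are simple. So $s(\vartheta)$ may be taken to be the zero of one fixed component of $J_\vartheta$, given by the implicit function theorem. In particular $N$-degeneracy is a closed condition. The set $\SM_N\subset\SM_{\nt}$ of metrics with no $N$-degenerate point is therefore open. Put $\SM_*=\bigcup_N\SM_N$.

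An accumulation of bad directions on a great circle of $\{\eta\cdot v=0\}$ gives a point that is $N$-degenerate for all $N$. Hence
\begin{equation}\label{eq:dense}
\text{for $p\in\SM_*$ and all $(z,\eta)$, the good $v$ are dense in }\{v\in\Sp^{n-1}:\eta\cdot v=0\}.
\end{equation}

\begin{lmm}\label{lem:jets}
Let $p_\tau$ be a $d$-parameter family in $\SM_{\nt}$ as above, with $p_\tau\in\SM_*$ for $\tau\in F$. Then it has arbitrarily small perturbations that lie in $\SM_*$ and are unchanged near $F$.
\end{lmm}

\begin{proof}
Choose $N\ge d+4n$ with $p_\tau\in\SM_N$ on $F$. Consider an $N$-degenerate point of some $p_\tau$. Write $\gamma=\gamma_{z,v}$ and $J=J_0$. Let $E_w$ be the Jacobi field with $E_w(0)=0$, $E_w'(0)=w$. Since $n\ge3$, there is a Jacobi field $K\neq0$ with $K(s)=0$ and with $K'(s)$ orthogonal to $\gamma'(s)$ and $J'(s)$. Set
\[
\Gamma(\vartheta)=\la J_\vartheta(s(\vartheta)),K'(s)\ra,
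\]
with the covector $\la\cdot,K'(s)\ra$ frozen. The Taylor coefficients $\Gamma_1,\dots,\Gamma_N$ depend smoothly on $(z,v,e,\eta)$ and the metric. They vanish at all nearby $N$-degenerate points. We show that they can be varied independently.

The geodesic $\gamma$ is not closed, so it has finitely many self-intersections in $\bar B$. Choose $s_1$ strictly between $0$ and $s$ such that $\gamma(s_1)\in B$ is visited only once and the normal components of $E_e,J,K$ are nonzero there. Take Fermi coordinates $(r,y)$ near this point with $\gamma(r)=(r,0)$. Let $\ell(y)$ be a linear form that is nonzero on those three vectors. For $1\le k\le N$ put $\beta=\chi(r)\ell(y)^{k+2}$, cut off away from $\gamma$, where $\chi\ge0$ is concentrated near $s_1$. Multiply the metric by $e^{2\epsilon\beta}$.

The $\epsilon$-derivative $Y$ of the geodesic $\tilde\gamma=\gamma_{z,v+w}$ has zero initial data. It solves the Jacobi equation with right side
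\[
|\tilde\gamma'|^2\nabla\beta-2d\beta(\tilde\gamma')\tilde\gamma'
=(k+2)|\gamma'|^2\chi\,\ell(E_w)^{k+1}\nabla\ell+O(|w|^{k+2}).
\]
Thus $Y=O(|w|^{k+1})$. Pairing with $K$ and integrating by parts gives
\[
\la Y(s),K'(s)\ra=-(k+2)|\gamma'|^2\int_0^s\chi\,\ell(E_w)^{k+1}\ell(K)\,dr+O(|w|^{k+2}).
\]
Differentiate in $w$ in the direction $\eta^\sharp$, at $w=v_\vartheta-v$. The variation of $s(\vartheta)$ is $O(\vartheta^k)$, and it contributes only $O(\vartheta^{k+1})$ to $\Gamma$ because $J'(s)\perp K'(s)$. Hence
\[
\partial_\epsilon\Gamma(\vartheta)=-(k+2)(k+1)|\gamma'|^2\vartheta^k\int_0^s\chi\,\ell(E_e)^k\ell(J)\ell(K)\,dr+O(\vartheta^{k+1}).
\]
The integral is nonzero. So the $N$ perturbations act on $(\Gamma_1,\dots,\Gamma_N)$ by an invertible triangular matrix.

The $N$-degenerate points of the family form a compact set. Cover it by finitely many neighborhoods in which this rank condition holds. Use all the corresponding perturbations together, cut off in $\tau$ to vanish near $F$, with parameter $\epsilon\in\R^M$. For small $\epsilon$, every $N$-degenerate point lies on one of finitely many submanifolds of codimension $N$ in the variables $(\tau,z,v,e,\eta,\epsilon)$. These have dimension $d+4n-6+M-N<M$. Almost every small $\epsilon$ avoids their projections.
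\end{proof}

\subsection{The X-ray transform}

Let $\ST^m$ be the space of smooth functions that are homogeneous polynomials of degree $m$ in $\zeta$ and vanish for $z\notin B$. Let $\ST^m_k$ be the corresponding space with $H^k(\R^n)$ coefficients, with norm $\|\cdot\|_k$. Below $m\in\{1,2\}$. Put $B'=B_{R+1}(0)$. Norms of $I_pf$ are taken on $\{(z,v)\in B'\times\Sp^{n-1}\}$. The map $I_p:\ST^m_k\to H^k$ is bounded, locally uniformly in $p$.

The operator $H_p:\ST^{m-1}\to\ST^m$ is a multiple of the gradient or of the symmetrized covariant derivative. It has a left inverse
\[
G_p:\ST^m_k\to\ST^{m-1}_{k+1},\qquad k\ge0,
\]
which is continuous in $p$ in operator norm. To define it, solve $H_p^*H_pw=H_p^*f$ in $B'$ with $w|_{\partial B'}=0$. This problem is strongly elliptic. It is uniquely solvable because a constant or a Killing field vanishing on $\partial B'$ is zero. Then put $G_pf=w-\mathsf E(w|_{B'\setminus\bar B})$, where $\mathsf E$ is a fixed extension operator bounded on all $H^k$, $k\ge0$.

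Define
\[
\SK^m(p)=\{f\in\ST^m:I_pf=0,\ G_pf=0\},\qquad \nu_m(p)=\dim\SK^m(p).
\]
The kernel of $I_p$ on $\ST^m$ is $H_p\ST^{m-1}\oplus\SK^m(p)$. In particular (R2) is equivalent to $\nu_1(p)=0$.

\begin{lmm}\label{lem:psido}
Let $\phi\in C^\infty(\Sp^{n-1})$, and suppose that $(z_0,v,\eta_0)$ is good for all $v\in\operatorname{supp}\phi$. Let $\Lambda$ be a classical zeroth order operator, with kernel supported near $(z_0,z_0)$ and microsupport sufficiently near $(z_0,\eta_0)$. For $c\in C^\infty(Z)$, the map
\[
\beta\mapsto\Lambda\int_{\Sp^{n-1}}\phi(v)\,I_p(c\beta)(\cdot,v)\,dv,
\]
on functions $\beta(z)$ supported in $\bar B$, is given by a classical pseudodifferential operator of order $-1$. Near $\bar B$ its principal symbol is
\[
2\pi\,\sigma(\Lambda)(z,\eta)\int_{\Sp^{n-1}}\phi(v)c(z,v)\,\delta(\eta\cdot v)\,dv .
\]
This holds with uniform seminorms for $p_j$, $j$ large, whenever $p_j\to p$.
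\end{lmm}

\begin{proof}
Cut $c$ off to a small neighborhood of $\bar B$, and split the integral defining $I_p$ smoothly into small and large $|s|$. The first part is a localized normal operator without conjugate points. In polar coordinates its kernel has a classical singularity of degree $1-n$ on the diagonal, which gives the stated symbol; see \cite{FSU}.

Put $w=sv$. The Fourier transform of the localized kernel of the second part is an integral over $(z,w)$ with smooth compactly supported amplitude and phase $\eta'\cdot\exp_z(w)-\eta\cdot z$. At a critical point, $\eta'(K(s))=\eta(K(0))$ for every Jacobi field $K$ along $\gamma_{z,v}$. Let $J$ be the Jacobi field with $J(s)=0$ and $J'(s)=\eta'^\sharp$. Constancy of the Wronskian gives $J(0)=0$ and $J'(0)=\eta^\sharp$.

For $\eta$ in a small closed cone around $\eta_0$, goodness then forces $\eta=\eta'=0$. So on that cone the gradient of the phase is bounded below by a multiple of $|\eta|+|\eta'|$. Integration by parts shows that the second part, composed with $\Lambda$, is smoothing. All these bounds are stable under perturbation of $p$.
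\end{proof}

Let $p\in\SM_*$. By \eqref{eq:dense} we can choose finitely many pairs $(\Lambda_i,\phi_i)$ as in Lemma~\ref{lem:psido}, with $\sigma(\Lambda_i)\ge0$ and $\phi_i\ge0$, with the following property. For each $z$ near $\bar B$ and each $\eta\neq0$, some product $\sigma(\Lambda_i)(z,\eta)\phi_i(v)$ is positive at a $v$ with $\eta\cdot v=0$. Put
\[
\SN_pf=\sum_i\Lambda_i\int_{\Sp^{n-1}}\phi_i(v)\,v^{\otimes m}\,I_pf(\cdot,v)\,dv ,
\]
and use the same cutoffs for nearby metrics. Clearly $\|\SN_pf\|_{k}\lesssim\|I_pf\|_{H^k}$.

\begin{lmm}\label{lem:elliptic}
Let $p_j\to p\in\SM_*$.
\begin{enumerate}
\item[(a)] For large $j$, all $k\ge1$ and $f\in\ST^m_{k+1}$,
\begin{equation}\label{eq:elliptic}
\|f\|_k\le C_k\big(\|\SN_{p_j}f\|_{k+1}+\|G_{p_j}f\|_{k+1}+\|f\|_0\big).
\end{equation}
\item[(b)] The function $\nu_m$ is finite and upper semicontinuous on $\SM_*$.
\item[(c)] Suppose $\nu_m(p_j)=\nu_m(p)$ for all $j$. Along a subsequence, $L^2$-orthonormal bases of $\SK^m(p_j)$ converge in $C^\infty$ to a basis of $\SK^m(p)$. There is also an integer $k_0\ge1$ such that, for $j\ge k_0$ and $f\in\ST^m$, some $\tilde f\in\ST^m$ satisfies
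\[
I_{p_j}\tilde f=I_{p_j}f,\qquad G_{p_j}\tilde f=0,\qquad \|\tilde f\|_0\le k_0\|I_{p_j}f\|_{H^{k_0}} .
\]
\end{enumerate}
\end{lmm}

\begin{proof}
(a) All constructions are uniform in $j$, which we omit. Suppose that the symbol of $\SN_p$ at $(z,\eta)$ annihilates a polynomial $f$. Pairing with $f$ shows that $f$ vanishes on an open subset of $\{\eta\cdot v=0\}$, so it is divisible by $\eta\cdot v$. The converse is clear. Thus the kernel of this symbol is the range of the injective symbol of $H_p$.

Quantizing pseudoinverses of the two symbols gives
\[
f=L\SN_pf+H_pL'f+L''f
\]
on a ball $B_1$ slightly larger than $B$. Here $L$ has order $1$, and $L',L''$ have order $-1$. Put $w=L'f$ and $\mathcal E=\|\SN_pf\|_{k+1}+\|f\|_{k-1}$. Then
\[
\|f-H_pw\|_{H^k(B_1)}+\|w\|_{H^k(B_1)}\lesssim\mathcal E .
\]

On $B_1\setminus\bar B$ we have $f=0$ and the metric is Euclidean. There the second derivatives of $w$ are constant linear combinations of first derivatives of $H_pw$. So $\|w\|_{H^{k+1}(B_1\setminus\bar B)}\lesssim\mathcal E$. Subtracting an extension of this restriction from $w$ gives $\tilde w\in\ST^{m-1}_{k+1}$ with $\|f-H_p\tilde w\|_k\lesssim\mathcal E$. Since $\tilde w=G_pf-G_p(f-H_p\tilde w)$, we get $\|f\|_k\lesssim\mathcal E+\|G_pf\|_{k+1}$. Interpolation gives \eqref{eq:elliptic}.

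(b) By \eqref{eq:elliptic}, $L^2$-bounded sequences $f_j\in\SK^m(p_j)$ are precompact in $C^\infty$, with limits in $\SK^m(p)$. This proves (b) and the first claim of (c).

(c) Let $\tilde f$ be the component of $f-H_{p_j}G_{p_j}f$ orthogonal to $\SK^m(p_j)$. If no $k_0$ works, then along a subsequence there are such $\tilde f_j$ with $\|\tilde f_j\|_0=1$ and $I_{p_j}\tilde f_j\to0$ in $C^\infty$. By \eqref{eq:elliptic} they have a smooth limit point. It is a unit vector of $\SK^m(p)$ orthogonal to $\SK^m(p)$, a contradiction.
\end{proof}

\subsection{Local lens rigidity}

\begin{lmm}\label{lem:local}
If $p\in\SM_*$ and $\nu_2(p)=0$, then $p$ satisfies \textup{(R1)}.
\end{lmm}

\begin{proof}
Let $p_j,p_j'\to p$, where $p_j$ and $p_j'$ have the same lens data. We show that they are isometric for large $j$.

Take $k>n/2+3$. Regard $y\in\ST^1_{k+1}$ as a vector field and put $\psi_y=\Id+y$. Near $0\in\ST^1_{k+1}$, the maps
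\[
y\mapsto G_{p_j}(\psi_y^*p_j'-p_j)\in\ST^1_{k+1}
\]
converge in $C^1$ to a map that vanishes at $0$ and has derivative $-G_pH_p=-\Id$ there. For large $j$ they therefore have a unique small zero $y_j$, and $y_j\to0$. By uniqueness, $y_j$ is independent of $k$ once $j\ge j(k)$. Hence $f_j=\psi_{y_j}^*p_j'-p_j$ satisfies $G_{p_j}f_j=0$ and tends to $0$ in every $\ST^2_k$.

Consider the trajectory of $p_j+\epsilon f_j$ from a fixed incoming point over $\partial B'$. Let $\delta z$ be the $\epsilon$-derivative of its position at $\epsilon=0$. Hamilton's equations, homogeneity and conservation of energy give $\frac{d}{ds}(\zeta\cdot\delta z)=f_j$. So $\zeta\cdot\delta z=I_{p_j}f_j$ at a large fixed $s$. At that time the trajectories for $\epsilon=0$ and $\epsilon=1$ coincide, since the lens data agree. Taylor's formula and interpolation yield, for some $k'=k'(k)$,
\[
\|I_{p_j}f_j\|_{H^k}\lesssim\|f_j\|_{C^{k+3}}^2\lesssim\|f_j\|_0\|f_j\|_{k'}=o(\|f_j\|_0).
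\]

If $f_j\ne0$ infinitely often, \eqref{eq:elliptic} shows that $f_j/\|f_j\|_0$ accumulates at a unit vector of $\SK^2(p)$. This is impossible. So $f_j=0$ for large $j$. The map $\psi_{y_j}$ is then an isometry of smooth metrics, hence smooth.
\end{proof}

\subsection{Removing the kernel}

\begin{lmm}\label{lem:codim}
Let $p\in\SM_*$ and $0\ne f\in\SK^m(p)$. Let $u$ be the solution of $H_pu=f$ given by \eqref{eq:primitive}. Then
\[
\mathcal B=\{b\in\ST^2:I_p\{u,b\}\in I_p\ST^m\}
\]
has infinite codimension in $\ST^2$.
\end{lmm}

\begin{proof}
Suppose the codimension is $l<\infty$, and complexify. Fix $z_0\in B$, $\eta\in\Sp^{n-1}$ and a quadratic form $\mathsf q(\zeta)$. Put $c=(\eta\cdot\partial_\zeta u)\mathsf q$, which is homogeneous of degree $m$.

\emph{Step 1: $c(z_0,\cdot)$ is a polynomial on $\{\eta\cdot v=0\}$.} Let $\phi$ be supported in the directions that are good for $(z_0,\eta)$. Suppose that the measure $\phi\,\delta(\eta\cdot v)\,dv$ annihilates homogeneous polynomials of degree $m$. Put $\mu(z)=\int\phi\,c\,\delta(\eta\cdot v)\,dv$. By duality and \eqref{eq:dense}, it suffices to show that $\mu(z_0)=0$ for every such $\phi$.

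Let $e_\lambda=e^{i\lambda z\cdot\eta}$. Choose $l+1$ nonzero cutoffs with disjoint supports close to $z_0$. For each $\lambda$, some linear combination $\chi_\lambda$ of them, with unit coefficient vector, satisfies $b_\lambda=\lambda^{-1}e_\lambda\chi_\lambda\mathsf q\in\mathcal B$. Along a sequence $\lambda\to\infty$ we have $\chi_\lambda\to\chi\ne0$. Also
\[
\{u,b_\lambda\}=e_\lambda\big(ic\chi_\lambda+\lambda^{-1}\{u,\chi_\lambda\mathsf q\}\big).
\]
Lemma~\ref{lem:elliptic}(c), with $p_j=p$, gives $f_\lambda\in\ST^m$ with $I_pf_\lambda=I_p\{u,b_\lambda\}$, $G_pf_\lambda=0$ and $\|f_\lambda\|_0\lesssim\lambda^{k_0}$. Lemma~\ref{lem:psido}, applied to the terms of $\{u,b_\lambda\}$, gives $\|\SN_pf_\lambda\|_{k_0+1}\lesssim\lambda^{k_0}$. So $\|f_\lambda\|_{k_0}\lesssim\lambda^{k_0}$ by \eqref{eq:elliptic}.

Let $\SN_\phi=\Lambda\int\phi\,I_p(\cdot)\,dv$, with $\sigma(\Lambda)=1$ near $(z_0,\eta)$. For a test function $\varphi$, Lemma~\ref{lem:psido} gives
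\[
\lambda\la\SN_\phi f_\lambda,e_\lambda\varphi\ra=\lambda\la\SN_\phi\{u,b_\lambda\},e_\lambda\varphi\ra\longrightarrow2\pi i\int\mu\chi\bar\varphi\,dz .
\]
On $\ST^m$, however, $\SN_\phi$ has order $-1$ and its principal symbol vanishes at $(z,\eta)$ for all $z$. Hence $\|\SN_\phi^*(e_\lambda\varphi)\|_{H^{-k_0}}=O(\lambda^{-k_0-2})$, and the left side is $O(\lambda^{-1})$. Thus $\mu\chi=0$. The cutoffs may be taken arbitrarily close to $z_0$, so $\mu(z_0)=0$.

\emph{Step 2: $u$ is a polynomial in $\zeta$.} Use coordinates that are orthonormal for the metric at $z_0$. The space $\eta^\perp$ has dimension at least $2$. Apply Step 1 to $\mathsf q=\ell_1^2$ and $\mathsf q=\ell_2^2$, where $\ell_1,\ell_2$ are linear forms that are independent on $\eta^\perp$. Since they are coprime, $\eta\cdot\partial_\zeta u$ is zero on $\eta^\perp$ if $m=1$, and constant there if $m=2$.

If $m=1$, then $u$ has degree $0$ and zero tangential derivatives on the sphere. So it is independent of $\zeta$.

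If $m=2$, differentiation along $\eta^\perp$ shows that every $\eta\perp\zeta$ is an eigenvector of $\partial_\zeta^2u(\zeta)$. By homogeneity this matrix annihilates $\zeta$. So $\partial_\zeta^2u=\varrho(\zeta)\,\partial_\zeta^2|\zeta|$ for a scalar function $\varrho$. Symmetry of third derivatives makes $d\varrho$ parallel to every column of $\partial_\zeta^2|\zeta|$, a matrix of rank $n-1\ge2$. Hence $\varrho$ is constant. By \eqref{eq:primitive} and reversibility of the flow, $u$ is odd in $\zeta$. So $\varrho=0$ and $u$ is linear.

In both cases $u\in\ST^{m-1}$. Then $u=G_pf=0$, contradicting $f\ne0$.
\end{proof}

\begin{lmm}\label{lem:secant}
Let $p\in\SM_*$, $\nu_m(p)=\nu\ge1$ and $d\ge1$. There are a $(d+1)$-dimensional subspace $\Pi\subset\ST^2$, a neighborhood $\mathcal U$ of $p$ and an integer $k$ such that
\[
\|b\|_0\le k\|p''-p'-b\|_k
\]
for all $b\in\Pi$ and all $p',p''\in\mathcal U$ with $\nu_m(p')=\nu_m(p'')=\nu$.
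\end{lmm}

\begin{proof}
Take $f,u,\mathcal B$ as in Lemma~\ref{lem:codim}, and choose $\Pi$ with $\Pi\cap\mathcal B=0$. Suppose the claim fails. Then there are $p_j',p_j''\to p$ with $\nu_m=\nu$, and numbers $\epsilon_j>0$, such that $(p_j''-p_j')/\epsilon_j\to b\in\Pi\setminus0$ in $C^\infty$.

By Lemma~\ref{lem:elliptic}(c), along a subsequence there are $f_j\in\SK^m(p_j')$ converging to $f$. Their primitives $u_j$ from \eqref{eq:primitive} converge smoothly to $u$. Since $f_j=\{p_j',u_j\}$ and $I_{p_j''}\{p_j'',u_j\}=0$,
\[
I_{p_j''}(f_j/\epsilon_j)=I_{p_j''}\{u_j,(p_j''-p_j')/\epsilon_j\}\longrightarrow I_p\{u,b\}\quad\text{in }C^\infty .
\]
By Lemma~\ref{lem:elliptic}(a) and (c), the left side equals $I_{p_j''}\tilde f_j$ with $\tilde f_j$ bounded in $C^\infty$. Passing to a limit gives $b\in\mathcal B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
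Put $\mathcal R=\{p\in\SM_*:\nu_1(p)=\nu_2(p)=0\}$. By Lemmas~\ref{lem:elliptic}(b) and~\ref{lem:local}, it is open and consists of rigid metrics. The metric $g_0$ has no conjugate points. A compactly supported tensor with zero Euclidean X-ray transform is the symmetrized derivative of a tensor supported in the convex hull of its support \cite[Chapter~2]{Sh}. So $g_0\in\mathcal R$.

By Lemma~\ref{lem:jets} we may assume that the family lies in $\SM_*$. Fix $m$, and suppose $\nu=\max_\tau\nu_m(p_\tau)\ge1$. The parameters attaining this maximum form a compact set disjoint from $F$. Cover it by the relative interiors of finitely many compact sets $D$, disjoint from $F$, such that on each $D$ the family lies in a neighborhood $\mathcal U$ from Lemma~\ref{lem:secant}.

Consider one such $D$, with its space $\Pi$. Suppose $\tau,\tau'\in D$, that $b,b'\in\Pi$ are small, and that $\nu_m(p_\tau+b)=\nu_m(p_{\tau'}+b')=\nu$. The lemma gives $\|b-b'\|_0\lesssim|\tau-\tau'|$. So the small $b$ for which $\nu_m(p_\tau+b)=\nu$ at some $\tau\in D$ form a Lipschitz image of a subset of $\R^d$. This is a null set in $\Pi$. Choose a small $b$ outside it and add $\chi(\tau)b$ to the family, with $\chi=1$ on $D$ and $\chi=0$ near $F$. Now $\nu_m<\nu$ on $D$.

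Treat the sets $D$ in turn. By semicontinuity, sufficiently small perturbations preserve all upper bounds already obtained. This lowers the maximum of $\nu_m$. Repeating the procedure, first for $m=1$ and then for $m=2$, moves the family into $\mathcal R$.
\end{proof}

\section{Determining the metric}

\subsection{Continuation in time}

\begin{prop}\label{prop:determine}
Let $n\ge2$, and let $g_1\in\SG_{\nt}$ be such that every $g_1(t)$ is rigid. Then \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main} hold for all $g_2\in\SG$ and all potentials.
\end{prop}

\begin{proof}
(i) By Theorem~\ref{thm:norm}, $g_2$ is non-trapping and the lens data agree for all $t$. Let $\kappa_t$ be as in Lemma~\ref{lem:kappa}. Let $J$ be the set of $t$ such that $g_1(t)=\psi_t^*g_2(t)$ for a diffeomorphism $\psi_t$ equal to the identity outside $B$. This set contains $-T$, and it is open by (R1).

For $t\in J$, the cotangent lift of $\psi_t$ intertwines the flows and fixes incoming points, so it equals $\kappa_t$. In particular the base point of $\kappa_t(z,\zeta)$ is independent of $\zeta$.

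Conversely, suppose $\kappa_t(z,\zeta)=(\psi_t(z),\zeta')$. Preservation of $\zeta\cdot dz$ gives $\zeta=(d\psi_t)^{\top}\zeta'$. Thus $\psi_t$ is a local diffeomorphism. It is proper, hence a diffeomorphism, and $p_2\circ\kappa_t=p_1$ shows that $t\in J$.

This condition on $\kappa_t$ is closed, so $J=\R$. Being the base map of $\kappa_t$, the map $\psi_t$ is unique, smooth in $t$, and the identity for $|t|\ge T$.

(ii) Assume (a), and take $\psi$ from (i). The generator of $\kappa_t$ is $a=\zeta\cdot X_t$. Along trajectories $dz/ds=2\zeta^\sharp$, so \eqref{eq:theta-a} becomes
\begin{equation}\label{eq:circulation}
\Theta_{g_1}-\Theta_{g_2}=\frac12\int_\gamma X_t^\flat .
\end{equation}
Here $\gamma$ is the corresponding $g_2(t)$-geodesic and $X_t^\flat=g_2(t)(X_t,\cdot)$. By Theorem~\ref{thm:norm}, this continuous function takes values in $2\pi\mathbb Z$, so it is zero. Property (R2) passes to the isometric metric $g_2(t)$. Hence $X_t^\flat=d_z\phi$ with $\phi$ supported in $[-T,T]\times\bar B$. Integrating $X_t^\flat$ along lines shows that $\phi$ is smooth in $(t,z)$. This is (b).

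Assume (b). Substitute $u=(e^{-i\phi/2}w)\circ\psi$ in $(D_t+\Delta_{g_1}+V_1)u=0$. The change of variables produces the term $-iX_t$, and the exponential cancels it. We obtain $(D_t+\Delta_{g_2}+\tilde V)w=0$, where
\[
\tilde V=V_1\circ\psi^{-1}-\tfrac12\partial_t\phi-\tfrac14|d_z\phi|_{g_2}^2-\tfrac i2\Delta_{g_2}\phi .
\]
Since $u=w$ for $|t|\ge T$, (c) follows.

Finally assume (c). Then $g_2$ is non-trapping by Theorem~\ref{thm:norm}. Replacing $\tilde V$ by $V_2$ changes the scattering map by a compact operator, by Lemma~\ref{lem:flux}(a). This is (a).
\end{proof}

\subsection{The proof of the main theorem}

Let $\mathcal R'$ be the union of $\mathcal R$ and the set of metrics with a strictly convex function on $\bar B$. It is an open set of rigid metrics. Put
\[
\mathcal O=\{g\in\SG_{\nt}:g(t)\in\mathcal R'\text{ for all }t\}.
\]
This set is open, and Proposition~\ref{prop:determine} gives (i) and (ii). For density and the last assertion, apply Proposition~\ref{prop:generic} with $t\in[-T,T]$ as one of the parameters and $F=\{|t|=T\}$. This proves Theorem~\ref{thm:main}.

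\appendix

\section{The forward problem, and metrics without convex functions}

\begin{example}\label{ex:forward}
Let $0\le\chi\in C_c^\infty(B)$ and let $\beta\in C_c^\infty(-T,T)$ be real, both nonzero. Let $\psi_t$ be the flow of $\chi\partial_{z_1}$ at time $\epsilon\beta(t)$. Take $g_2=g_0$ and $g_1=\psi^*g_0$. Both are flat and admit convex functions. Formula \eqref{eq:circulation} holds for any isotopy, so
\[
\|S_1-S_2\|_{\ess}=\sup_{t,\gamma}\Big|\exp\Big(\frac{i\epsilon\beta'(t)}2\int_\gamma\chi\,dz_1\Big)-1\Big|,
\]
where $\gamma$ ranges over straight lines. As $\epsilon>0$ varies, this takes every value in $(0,2]$.

Thus the `if' part of \cite[Theorem~1.3]{J1}, which rests on \cite[Theorem~A.1]{J1}, needs the gradient condition. The change of variables turns $D_t$ into $D_t-iX_t$, and the extra term enters the transport equation for the principal symbol of $S$.
\end{example}

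\begin{example}\label{ex:nonconvex}
For $n\ge3$, a nonempty open subset of $\SG_{\nt}$ consists of families that admit no convex function.

Let $k$ be the round metric on $\Sp^{n-1}$, and put $Y_0=\omega_n(\omega_1\partial_2-\omega_2\partial_1)$. The tensor $\mathcal L_{Y_0}k$ is trace free and vanishes only on $\{\omega_1=\omega_2=0\}$. On that set $\nabla(\omega_1^2+\omega_2^2)$ has positive divergence. Adding a small positive multiple of this field to $Y_0$, and multiplying by a large negative number, gives a field $Y$ such that $2k+\mathcal L_Yk$ has a negative eigenvalue at every point.

In coordinates $z=e^\rho\omega$ consider
\[
\hat g=e^{2\rho}\big(d\rho^2+|d\omega-Y\,d\rho|_k^2\big),\qquad g^\sigma=g_0+\sigma\chi(\rho)(\hat g-g_0),\quad 0\le\sigma\le1 .
\]
Here $0\le\chi\le1$ has compact support in $(-\infty,\log R)$, equals $1$ near some $\rho_0$, and has very small derivative. Since $\mathcal L_{\partial_\rho}\hat g=2\hat g$ and $\mathcal L_{\partial_\rho}g_0=2g_0$, we have $\mathcal L_{\partial_\rho}g^\sigma\ge g^\sigma$. So $g^\sigma(\partial_\rho,\gamma')$ grows at rate at least $1/2$ along unit speed geodesics, and every $g^\sigma$ is non-trapping.

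For $g^1$, the sphere $\Sigma=\{\rho=\rho_0\}$ has outward unit normal $\nu=e^{-\rho_0}(\partial_\rho+Y)$. Its second fundamental form is $\mathrm{II}=\frac12e^{\rho_0}(2k+\mathcal L_Yk)$. A strictly convex function $f$ would attain its maximum over the enclosed ball on $\Sigma$. At that point $\nu f\ge0$, and for $v$ with $\mathrm{II}(v,v)<0$ we would have
\[
\operatorname{Hess}f(v,v)=\operatorname{Hess}_\Sigma f(v,v)+(\nu f)\,\mathrm{II}(v,v)\le0 .
\]
This contradiction persists for nearby metrics. So a neighborhood of any family $g^{\sigma(t)}\in\SG_{\nt}$ with $\sigma(0)=1$ has the required property.
\end{example}

\section{Non-uniqueness in the presence of trapping}

We prove Theorem~\ref{thm:trap}. By parabolic scaling we may take $R>4$ and $T>2$.

\emph{The metrics.} Put $r=|z|$. Let $f$ be smooth and positive for $r>0$, with $f=\sin r$ for $r\le3$ and $f=r$ for $r\ge4$. Let $k\in C_c^\infty(-\frac12,\frac12)$ be odd and nonzero, with $|k|<1$ and $k\ge0$ on $[0,\frac12]$. For $0\le\sigma\le1$ define
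\[
g^\sigma=(1+\sigma k(\cos r))^2dr^2+\sin^2r\;g_{\Sp^{n-1}}\qquad(r\le3),
\]
and $g^\sigma=dr^2+f^2g_{\Sp^{n-1}}$ for $r\ge3$.

Choose $g_2\in\SG$ equal to $g^0$ for $|t|\le1$. Let $\sigma(t)\in C_c^\infty(-1,1)$ take values in $[0,1]$, with $\sigma(0)=1$. Put $g_1=g^{\sigma(t)}$ for $|t|\le1$, and $g_1=g_2$ otherwise.

An isometry from $g^1$ to $g^0$ that is the identity outside $B$ preserves the incoming radial geodesics. So for $r\le3$ it sends $(r,\omega)$ to $(\varrho(r),\omega)$, where $\varrho(r)=r+\int_0^rk(\cos r')\,dr'$. This requires $\sin\varrho(r)=\sin r$, which fails at $r=\pi/2$. Hence $g_1\ne\psi^*g_2$ for every isotopy.

\emph{Conjugating the flows.} Extend the formula for $g^\sigma$ from $r\le3$ to the sphere $\Sp^n=\{0\le r\le\pi\}$. All its geodesics are then closed with length $2\pi$, since each lies in a Zoll surface of revolution \cite[Chapter~4]{Be}. Means below are taken over these closed geodesics. A smooth homogeneous function $c$ with zero mean has a unique primitive with zero mean, namely $\mathsf T^{-1}\int_0^{\mathsf T}s\,c\circ\Phi^s\,ds$, where $\mathsf T$ is the period.

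By the first variation of length, $\partial_\sigma p^\sigma$ has zero mean. Its primitive $a^\sigma$ is $O(n)$-invariant and odd in $\zeta$. It is constant on each geodesic arc in the cap $\{r>5/2\}$. At the point of such an arc nearest the pole, an element of $O(n)$ reverses the covector. So $a^\sigma=0$ over the cap.

The flow $F_\sigma$ generated by $a^\sigma$ satisfies $p^\sigma\circ F_\sigma=p^0$ and is the identity over the cap. So $\kappa_t=F_{\sigma(t)}^{-1}$ extends by the identity from $\{r<3\}$ to $Z$, and it satisfies the hypotheses of Lemma~\ref{lem:egorov}. Its generator $a=-\sigma'a^\sigma\circ F_\sigma$ is $O(n)$-invariant and has zero mean on great circles.

We need one more fact about the round sphere.

$(*)$ \emph{If $c$ is smooth, homogeneous, has zero mean and is supported over a compact subset of $\{r<3\}$, then $c=H_{p^0}w$ with $w$ also so supported. The construction preserves $O(n)$-invariance.}

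Indeed, suppose $c=0$ for $r>r_1$, where $\pi/2<r_1<3$, and let $w_0$ be its primitive with zero mean. A great circle meets $\{r>r_1\}$ in at most one arc, on which $w_0$ is constant. This defines a smooth flow-invariant function $w_1$ on the circles meeting that cap. Take $w=w_0-\chi w_1$. Here $\chi$ depends only on the distance from the circle to the pole, has compact support in this set of circles, and equals $1$ on the circles meeting a slightly smaller cap.

\emph{Averaging.} Work with the form \eqref{eq:normal} and take $V_1=0$ there. All cutoffs in $\Op_c$ are radial and supported in $\{r<3\}$. The operator $W(t)$ of Lemma~\ref{lem:egorov} depends only on $\sigma(t)$, so it is the identity for $|t|\ge1$. It conjugates $P_1$ to $D_t+\Op(p_2)+\Op_c(a)+Q$.

Write $a=H_{p^0}w$ by $(*)$, and conjugate by $\exp(i\Op_c(w))$. This removes the first order term. What remains is $D_t+\Op(p_2)$ plus a zeroth order operator supported in $\{|t|<1,\ r<3\}$, whose principal symbol $c$ is $O(n)$-invariant.

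Every great circle is $O(n)$-equivalent to one in a fixed $\Sp^2$ through the poles, and also to its own reversal. The Funk transform is an isomorphism on smooth even functions on $\Sp^2$ \cite{Gu}. So there is a smooth zonal function $V(t,r)=V(t,\pi-r)$ with the same means as $c$. Put $V_2=2\beta(r)V$, where $\beta(r)+\beta(\pi-r)=1$ and $\beta=0$ for $r\ge2$. This is a potential with the same means.

By $(*)$, $c-V_2=H_{p^0}w'$ with $w'$ of degree $-1$. Conjugating by $\exp(i\Op_c(w'))$ gives $P_2+Q'$, where $Q'(t)$ has order $-1$ and compactly supported kernel. Thus $Q'$ is a norm continuous family of compact operators. All the conjugating operators are the identity for $|t|\ge1$. By Duhamel's formula, $S_1-S_2$ is compact. This proves Theorem~\ref{thm:trap}.

\end{document}
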